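# Conductivity Tensor of Disordered Composite Fermions at Arbitrary Hall Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete one-loop interaction correction to the conductivity tensor of diffusive, spin-polarized composite fermions, for any Hall angle, attached flux and range of the electron interaction. Near $\nu=1/2$ the measured conductivities, in units of $e^2/h$, obey the parameter-free law $d\sigma_{xy}/d\ln T=-(8/\pi)\sigma_{xx}(\sigma_{xy}-1/2)$. The Hall constant does acquire a logarithmic correction. The temperature-dependent magnetoresistance is weaker than previously predicted and can have either sign. The value $\sigma^{CF}_{xy}=-1/2$ is preserved to all orders of the diffusive loop expansion. For a screened interaction we find a closed set of scaling equations.

---

In a disordered two-dimensional metal the Coulomb interaction adds a $\ln T$ term to $\sigma_{xx}$ and leaves $\sigma_{xy}$ unchanged, in both weak and classically strong magnetic fields [1,2]. The dependence of this term on the interaction strength, and its resummation, are also well understood [3].

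Less is known about the metal at $\nu=1/2$. In the theory of Halperin, Lee and Read (HLR) its carriers are composite fermions (CF) coupled to a Chern-Simons gauge field [4]. Its resistivity shows an unusually large $\ln T$ term [5], which Khveshchenko attributed to transverse gauge fluctuations [6]. Mirlin and Wölfle determined the coefficient and the temperature regimes at zero effective field [7]. For a screened interaction their low-temperature result is

$$
\Delta\sigma^{CF}_{xx}(0)=\frac1\pi\,\ln\frac{ND^2}{\chi_{\rm eff}}\;\ln T\tau_{tr}. \tag{1}
$$

Here $N$, $D$ and $\tau_{tr}$ are the CF density of states, diffusion coefficient and transport time, and $\chi_{\rm eff}$ is the stiffness of the transverse field. Throughout, conductivities are in units of $e^2/h$ and resistivities in units of $h/e^2$. Equation (1) holds to leading order in its first logarithm. Hartree terms and dephasing, again at zero effective field, were analyzed by Ludwig, Gornyi, Mirlin and Wölfle [8].

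A finite effective field $\Delta B$ was treated by Khveshchenko in Ref. [9], which is our starting point. Keeping the transverse interaction only, he found

$$
\Delta\sigma^{CF}_{xx}=(1-\beta^2)\,\Delta\sigma^{CF}_{xx}(0),\qquad
\Delta\sigma^{CF}_{xy}=2\beta\,\Delta\sigma^{CF}_{xx}(0), \tag{2}
$$

where $\beta=\Omega_c\tau_{tr}$ and $\Omega_c=\Delta B/m^*$. This implies $\Delta\rho_{xx}\propto(1+\beta^2)^2$ and no first-order correction to the Hall constant. Rokhinson and Goldman observed a magnetoresistance of the predicted sign, but about 20 times smaller, and no measurable correction to the Hall resistivity [10].

A related question was left open in Ref. [9]. Particle-hole symmetry at $\nu=1/2$ requires $\sigma^{CF}_{xy}=-1/2$ [11]. This value is built into the Dirac CF theory [12], and it emerges in the disordered HLR theory at the mean-field level [13]. Kumar, Nosov and Raghu used a gauged $\sigma$-model to show that gauge fluctuations do not renormalize the Hall conductivity of Dirac CF at the symmetric point, while reporting a renormalization in the HLR version [14].

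In this letter we solve the one-loop problem with all components of the gauge field retained. We make no expansion in the Hall angle or in the large logarithm of Eq. (1). The result contains Eq. (1) and the one-loop results of Refs. [1–3] for spin-polarized electrons as limits, and it corrects Eq. (2). We first state it with its consequences and then give the derivation.

Let $\Phi$ flux quanta be attached to each electron, so that $\Phi=2$ near $\nu=1/2$. Define

$$
g=\sigma^{CF}_{xx},\qquad g_H=\sigma^{CF}_{xy}+\frac1\Phi,\qquad {\cal G}=g+ig_H=|{\cal G}|e^{i\vartheta}.
$$

The measured conductivities are given by the composition rule [4]

$$
w\equiv\sigma_{xx}+i\Big(\sigma_{xy}-\frac1\Phi\Big)=\frac{1}{\Phi^2{\cal G}}. \tag{3}
$$

Two relaxation rates enter the problem. One is the CF diffusion rate $Dq^2$, with $D=g/2\pi N$. The other is the relaxation rate of the electron charge,

$$
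\Gamma_q=\frac{\sigma_{xx}}{2\pi}\,U_q\,q^2,\qquad U_q=V_q+\frac{\partial\mu}{\partial n}, \tag{4}
$$

where $V_q$ is the pair potential and $U_q$ is the inverse static density response.

Our main result, for $g\gg1$ and in the diffusive regime, is

$$
\boxed{\;\frac{d{\cal G}}{d\ln T}=\frac1\pi\Big[1+e^{2i\vartheta}{\cal F}(T)\Big]\;} \tag{5}
$$

with the real, positive function

$$
\begin{aligned}
{\cal F}(T)&=-\int_0^\infty dy\; f\Big(\frac{y}{\pi T}\Big)\frac{d}{dy}\Big(\frac{y}{\sinh y}\Big)^2,\\
f(\eta)&=\int_0^\infty d(Dq^2)\,\frac{e^{-\Gamma_q\eta}-e^{-Dq^2\eta}}{Dq^2-\Gamma_q}.
\end{aligned} \tag{6}
$$

For a screened interaction, $U_q=U$, this function is a constant:

$$
{\cal F}=\frac{\ln x}{x-1},\qquad x=\frac{\Gamma_q}{Dq^2}=\frac{NU}{\Phi^2|{\cal G}|^2}. \tag{7}
$$

For the Coulomb potential $V_q=2\pi e^2/q$ one has $\Gamma_q=vq$ with $v=e^2\sigma_{xx}$. Then ${\cal F}$ depends only on $T/T_1$, where $T_1=v^2/D$:

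$$
{\cal F}\simeq
\begin{cases}
\ln(2\pi T/T_1)-1-\gamma_E, & T\gg T_1,\\[2pt]
(\pi/2)^{3/2}\,|\zeta(1/2)|\,\sqrt{T/T_1}, & T\ll T_1.
\end{cases} \tag{8}
$$

Here $\gamma_E$ is Euler's constant.

Two limits provide checks. For $\Phi\to0$ we have $e^{2i\vartheta}\to-1$ and $x\to NU$. Equation (5) then gives $\Delta\sigma_{xy}=0$ and the known singlet-channel slope $\pi^{-1}[1-\ln x/(x-1)]$, which tends to the Altshuler-Aronov value $1/\pi$ for a long-range interaction [1–3]. For $\vartheta\to0$ and $x\ll1$, the leading term of Eq. (5) reproduces Eq. (1), including its coefficient.

In a finite effective field $\tan\vartheta\simeq\beta$, so that

$$
\frac{d\sigma^{CF}_{xx}}{d\ln T}=\frac1\pi\Big[1+\frac{1-\beta^2}{1+\beta^2}{\cal F}\Big],\qquad
\frac{d\sigma^{CF}_{xy}}{d\ln T}=\frac1\pi\,\frac{2\beta}{1+\beta^2}{\cal F}. \tag{9}
$$

Even for ${\cal F}\gg1$ this differs from Eq. (2), by a factor $1/(1+\beta^2)$. The reason is that a transverse electric field drives a longitudinal Hall current, which has to be screened. The screening changes the damping coefficient of the transverse field from $g$ to $g+g_H^2/g$. The propagator used in Ref. [9] omits this effect.

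The result is simplest in terms of measured quantities. Equations (3) and (5) give

$$
\frac{dw}{d\ln T}=-\frac{\Phi^2}{\pi}\big(w^2+{\cal F}\,|w|^2\big). \tag{10}
$$

The nonuniversal function ${\cal F}$ drops out of the imaginary part:

$$
\boxed{\;\frac{d\sigma_{xy}}{d\ln T}=-\frac{2\Phi^2}{\pi}\,\sigma_{xx}\Big(\sigma_{xy}-\frac1\Phi\Big)\;} \tag{11}
$$

This law does not involve the effective mass, the compressibility or the range of the interaction. It can therefore be tested without fitting.

For the resistivities, let $\rho=\rho_{xx}$, let $R$ be the Hall resistivity, and put $r=R-\Phi$. Then $\rho-ir=1/(\sigma^{CF}_{xx}+i\sigma^{CF}_{xy})$ and $(\rho-ir){\cal G}=i(\rho-iR)/\Phi$. Multiplying Eq. (5) by $-(\rho-ir)^2$, we obtain

$$
\begin{aligned}
\frac{d\rho}{d\ln T}&=-\frac1\pi\Big[\rho^2-r^2+{\cal F}\,(\rho^2+r^2)\frac{R^2-\rho^2}{R^2+\rho^2}\Big],\\
\frac{dR}{d\ln T}&=-\frac{2\rho}{\pi}\Big[r-{\cal F}\,(\rho^2+r^2)\frac{R}{R^2+\rho^2}\Big].
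\end{aligned} \tag{12}
$$

These equations make no assumption about the field dependence of the bare resistivities.

In the Drude model $\rho\ll1$ is field independent and $r=\beta\rho$. The Hall constant $R_H=\partial R/\partial B$ at $\Delta B=0$ then obeys

$$
\frac{d\ln R_H}{d\ln T}=-\frac{2\rho}{\pi}, \tag{13}
$$

up to relative corrections of order $(1+{\cal F})\rho^2$. The cancellation found in Ref. [9] thus removes only the term enhanced by ${\cal F}$, and a universal logarithm remains.

In the same model $D\propto1/(1+\beta^2)$, while $\Gamma_q$ is field independent for $|r|\ll1$. Hence

$$
\frac{d\ln\rho}{d\ln T}=-\frac\rho\pi\big[1-\beta^2+(1+\beta^2){\cal F}\big]
=-\frac\rho\pi\big[1+{\cal F}_0+c\beta^2+\dots\big], \tag{14}
$$

where ${\cal F}_0$ is the value of ${\cal F}$ at $\beta=0$ and $c={\cal F}_0-1-D\,\partial{\cal F}_0/\partial D$, the derivative being taken at fixed $\Gamma_q$.

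Equation (2) corresponds to a relative curvature $c/(1+{\cal F}_0)=2$. For both potentials considered above, we find that this ratio is less than 1 and that it changes sign. In the screened case

$$
c=\frac{x-1-\ln x}{(x-1)^2}-1,
$$

which is positive only for $x<0.32$. In the Coulomb case $c\simeq{\cal F}_0-2$ for $T\gg T_1$, and $c\to-1$ for $T\ll T_1$. On cooling, the gauge interaction first deepens the resistivity minimum at $\nu=1/2$ and then starts to fill it in.

Equation (5) also bears on particle-hole symmetry. On cooling, $|g_H|$ decreases, so a CF Hall conductivity is generated even if its bare value is zero, and it moves toward $-1/\Phi$. At $g_H=0$ the Hall correction vanishes. We show below that it does so to all orders of the diffusive loop expansion, in which the HLR and Dirac theories coincide. According to Eq. (11), the measured $\sigma_{xy}$ nevertheless moves away from $1/\Phi$ if it starts off that value, because $g$ decreases as well.

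For a screened interaction, $N$ also acquires a logarithmic correction, while $U$ does not. Under the usual assumption that the $\sigma$-model is renormalizable [3,15], the one-loop corrections combine into a closed flow in $\ell=\ln(1/T\tau_{tr})$:

$$
\frac{d{\cal G}}{d\ell}=-\frac1\pi\Big[1+\frac{{\cal G}}{{\cal G}^*}\,\frac{\ln x}{x-1}\Big],\qquad
\frac{d\ln N}{d\ell}=\frac{1-x}{2\pi g x},\qquad
\frac{dU}{d\ell}=0, \tag{15}
$$

with $x$ defined in Eq. (7). It follows that

$$
\frac{d(gx)}{d\ell}=\frac{1-x}{2\pi}+\frac x\pi\,({\cal F}+\cos2\vartheta),\qquad
\frac{d\ln x}{d\ell}\bigg|_{g_H=0}=\frac{x^{-1}+3+4{\cal F}}{2\pi g}. \tag{16}
$$

The first expression is positive for $x<1$, where ${\cal F}>1$. The coupling $1/gx$, which measures the strength of the gauge fluctuations, is therefore marginally irrelevant in that range. The second expression is always positive. On the symmetric line a screened interaction thus drifts toward the Coulomb limit ${\cal F}=0$ for as long as $g\gg1$. For ordinary electrons it drifts instead toward the noninteracting value $x=1$.

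We now derive these results. Set $\hbar=1$, take the particle charge to be unity, and write

$$
s=\frac{g}{2\pi}=ND,\qquad s_H=\frac{g_H}{2\pi},\qquad k=\frac1{2\pi\Phi}.
$$

Let $(a_0,{\bf a})$ be the total gauge field acting on the CF, measured from its mean value, with field strengths ${\bf e}$ and $b$. Let $(A_0,{\bf A})$ be an external electric probe. The HLR Lagrangian consists of the CF part, the interaction $-\frac12k^2V_q|b_q|^2$, and the term $kC[a-A]$, where

$$
C[a]=-a_0b-\tfrac12\epsilon_{ij}a_i\partial_ta_j .
$$

We represent isotropic tensors by complex numbers, with $\epsilon_{ij}\to i$. For uniform fields the equation of motion of $a$ is $(s+is_H){\bf e}=ik{\bf E}$, and the electron current is $ik({\bf E}-{\bf e})$. This gives Eq. (3), which is exact if $s$ and $s_H$ are taken from the full irreducible gauge-field kernel. Our task is to find the correction to that kernel.

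After disorder averaging, the CF are described by the gauged $\sigma$-model of the unitary class [14,16], which we use in its Keldysh form [17]. The field $Q({\bf r};t,t')$ satisfies $Q^2=1$. The vector potentials on the two branches of the contour are ${\bf a}\pm\boldsymbol\alpha/2$. We write $\hat{\bf a}={\bf a}+\frac12\boldsymbol\alpha\hat\tau_1$, with $\hat\tau_1$ a Pauli matrix, and $\hat\nabla Q=\nabla Q-i[\hat{\bf a},Q]$. The symbol ${\rm Tr}$ includes the integrals over time and space.

Using $Q^2=1$ and integrating by parts, the Hall term of the model can be written as

$$
\epsilon_{ij}{\rm Tr}\,Q\hat\nabla_iQ\hat\nabla_jQ
=\epsilon_{ij}{\rm Tr}\,Q\partial_iQ\partial_jQ+4i\,{\rm Tr}\,\hat bQ-2\epsilon_{ij}{\rm Tr}\,\hat a_j[\hat a_i,Q]. \tag{17}
$$

The first term is topological and does not contribute in perturbation theory. Since the $\hat a_i$ commute with each other, the last term survives only through the fixed equal-time singularity of $Q$, and is a local functional of the gauge field. The second term couples to $Q$ as a scalar potential does. So does the auxiliary field that decouples the singlet Fermi-liquid amplitude, which is the only such amplitude for spin-polarized fermions.

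We combine $a_0$ with these two potentials into a new integration variable $\psi$ and integrate out the auxiliary field. What remains, besides the ordinary parity-even $\sigma$-model, is a gauge-invariant quadratic form. To lowest order in derivatives it can contain only $C$ and $b^2$. With $\hat\psi=\psi+\frac12\alpha_0\hat\tau_1$ and ${\bf e}=-\nabla\psi-\partial_t{\bf a}$, the action is therefore

$$
\begin{aligned}
iS={}&-\frac\pi4{\rm Tr}\big[s(\hat\nabla Q)^2-4N(\partial_t+i\hat\psi)Q\big]\\
&+i\int\big[N\alpha_0\psi+s_H(\epsilon_{ij}\alpha_ie_j-\alpha_0b)-(\nabla\times\boldsymbol\alpha)\,\chi\, b\big].
\end{aligned} \tag{18}
$$

The first line has no Hall response, so the coefficient of $C$ is the total Hall coefficient $s_H$.

The stiffness $\chi_q$ is fixed by the static response. For static fields the Lagrangian reduces to $\frac12N\psi^2-s_H\psi b-\frac12\chi_qb^2+kA_0b$, and the electron density is $\delta n=-kb$. Requiring $\delta n=-A_0/U_q$ gives

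$$
\chi_q+s_H^2/N=k^2U_q . \tag{19}
$$

This static combination is the stiffness $\chi_{\rm eff}$ of Ref. [7].

The all-orders statement follows directly from Eq. (18). The action depends on $\sigma^{CF}_{xy}$ and $\Phi$ only through $s_H$ and $\chi_q$. A spatial reflection, with $\psi$ transforming as a scalar, reverses $s_H$ and changes nothing else. At every order, therefore, the correction to $g$ is even in $g_H$ and the correction to $g_H$ is odd. The Dirac theory [12] has $kC[a-A]-kC[a]$ in place of $kC[a-A]$, with $\Phi=2$. It leads to the same Eqs. (3) and (18), with $g_H$ equal to the Hall conductivity of the Dirac fermions.

To compute the loop we adapt the gauge transformation of Kamenev and Andreev [17] and impose

$$
\psi=-D\nabla\cdot{\bf a},\qquad \alpha_0=D\nabla\cdot\boldsymbol\alpha . \tag{20}
$$

This gauge is reached by solving a retarded diffusion equation for the classical gauge function and an advanced one for the quantum gauge function. The Jacobian is field independent. We parametrize the constraint $Q^2=1$ by

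$$
Q=\begin{pmatrix}1-FW&2F-FWF\\ W&-1+WF\end{pmatrix}.
$$

In equilibrium $W=0$ and $F=F_0(\eta)=-iT/\sinh\pi T\eta$, where $\eta=t-t'$.

At $\boldsymbol\alpha=0$ the saddle point has $W=0$, and variation with respect to $W$ gives $[\partial_t+i\psi,F]=D\hat\nabla^2F$. In the gauge (20) this becomes

$$
(\partial_t+\partial_{t'}-D\nabla^2)F=-2iD\,\Delta{\bf a}\cdot\nabla F-D(\Delta{\bf a})^2F,
$$

where $\Delta{\bf a}={\bf a}({\bf r},t)-{\bf a}({\bf r},t')$. Since $\nabla F_0=0$, there is no first-order correction to $F$. To second order $F=F_0(1+u)$, with

$$
(\partial_t+\partial_{t'}-D\nabla^2)\,u=-D(\Delta{\bf a})^2 . \tag{21}
$$

Next we expand in the quantum field. At $W=0$, the part of the first line of Eq. (18) that is linear in this field equals

$$
i\pi N\int\big[\alpha_0F+D\,\boldsymbol\alpha\cdot(\nabla F-i\Delta{\bf a}\,F)\big]_{t'\to t}
=-is\int\boldsymbol\alpha\cdot\partial_t{\bf a}. \tag{22}
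$$

The first two terms on the left cancel by Eq. (20). The third involves only the singularity $F\to-i/\pi\eta$. Thus Eq. (22) is exactly bilinear in the fields and is independent of the regular part of $F$.

Because of this independence, the shift of $F$ caused by $\boldsymbol\alpha$ enters the action at order $\alpha^2$ only in a product with $W$. It acts as a Lagrange multiplier that sets $W=0$. The $\alpha^2$ term is then obtained by substituting the classical saddle point into Eq. (18):

$$
iS_{\alpha\alpha}=\frac{\pi s}{16}{\rm Tr}\,[\boldsymbol\alpha\hat\tau_1,Q]^2
=-\frac{\pi s}{2}\,{\rm tr}\,(\alpha_i\alpha_i-\alpha_iF\alpha_iF),
$$

where ${\rm tr}$ omits the Keldysh index. Its leading dependence on ${\bf a}$ is the quartic vertex

$$
iS_4=\pi s\int d^2r\,dt\,dt'\;\frac{T^2}{\sinh^2\pi T\eta}\;
\boldsymbol\alpha({\bf r},t)\cdot\boldsymbol\alpha({\bf r},t')\;u({\bf r};t,t'). \tag{23}
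$$

This vertex is the response of the current noise to the field. The link between noise and interaction corrections is familiar from mesoscopic conductors [18].

Equation (23) gives the entire one-loop correction to the retarded kernel, for the following reasons. There are no vertices $\alpha a^2$ or $\alpha a^3$, by Eq. (22). There is no vertex $\alpha^2a$, because $F$ has no first-order correction. Diagrams of the Aslamazov-Larkin type are therefore absent. The vertex $\alpha^3a$ would require the contraction $\langle\alpha\alpha\rangle$, which vanishes. Finally, the loop of $Q$ at fixed gauge field is the one-loop weak localization correction, which is zero in the unitary class.

It remains to find the propagator. Resolve the fields along $\hat{\bf q}$ (index $L$) and $\hat{\bf z}\times\hat{\bf q}$ (index $T$), and put $P=Dq^2-i\omega$. In the gauge (20) we have $e_L=-Pa_L$, $e_T=i\omega a_T$ and $b=iqa_T$. Equation (22) and the second line of Eq. (18) then give $S_2=-\int\alpha_i(-{\bf q},-\omega)M_{ij}a_j({\bf q},\omega)$, with

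$$
M=\begin{pmatrix}sP&s_HP\\-s_HP&\chi_qq^2-i\omega s\end{pmatrix},\qquad
\det M=(s^2+s_H^2)\,P\,(\Gamma_q-i\omega). \tag{24}
$$

In the determinant we used Eq. (19) and $\sigma_{xx}/2\pi=k^2s/(s^2+s_H^2)$. The contraction is $\langle a_j\alpha_i\rangle=-i(M^{-1})_{ji}$, where

$$
sM^{-1}=\frac1P\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac1{\Gamma_q-i\omega}\begin{pmatrix}-\sin^2\vartheta&-\sin\vartheta\cos\vartheta\\ \sin\vartheta\cos\vartheta&\cos^2\vartheta\end{pmatrix}. \tag{25}
$$

The factor $\cos^2\vartheta\simeq1/(1+\beta^2)$ in the transverse element is the one missing from Eq. (2). Transposing and averaging over the direction of ${\bf q}$, we find in complex notation

$$
\overline{(M^{-1})^{\sf T}}=\frac1{2s}\Big[\frac1P+\frac{e^{2i\vartheta}}{\Gamma_q-i\omega}\Big]. \tag{26}
$$

Now add a uniform field ${\bf e}_0$ by the shift ${\bf a}\to{\bf a}-{\bf e}_0t$. The part of $u$ that is linear in ${\bf e}_0$ follows from Eq. (21):

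$$
u=2D\eta\int\frac{d^2q\,d\omega}{(2\pi)^3}\,e^{i{\bf q}\cdot{\bf r}}\;
\frac{e^{-i\omega t}-e^{-i\omega t'}}{P}\;{\bf e}_0\cdot{\bf a}({\bf q},\omega).
$$

The correction to the current is $\langle\delta S_4/\delta\boldsymbol\alpha\rangle$, so that

$$
\delta s_{ij}=-4\pi sD\int_{-\infty}^{\infty}\frac{T^2\eta\,d\eta}{\sinh^2\pi T\eta}
\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\big(e^{-i\omega\eta}-1\big)\frac{(M^{-1})_{ji}}{P}. \tag{27}
$$

The matrix $M^{-1}/P$ is analytic in the upper half-plane of $\omega$ and decays as $\omega^{-2}$. Hence the term $-1$ integrates to zero, and only $\eta>0$ contributes.

After inserting Eq. (26), the frequency integrals of its two terms give $\eta e^{-Dq^2\eta}$ and $(e^{-\Gamma_q\eta}-e^{-Dq^2\eta})/(Dq^2-\Gamma_q)$, respectively. Using $D\int d^2q/(2\pi)^2=(4\pi)^{-1}\int d(Dq^2)$ and restoring the units $e^2/h$, we arrive at

$$
\Delta{\cal G}=-\frac1\pi\int^\infty\frac{d\eta}{\eta}\Big(\frac{\pi T\eta}{\sinh\pi T\eta}\Big)^2\big[1+e^{2i\vartheta}f(\eta)\big]. \tag{28}
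$$

The lower limit is a microscopic time. It disappears on differentiation with respect to $\ln T$, which yields Eqs. (5) and (6).

For $\Gamma_q=xDq^2$, the function $f$ is a Frullani integral and gives Eq. (7). For $\Gamma_q=vq$,

$$
f=2\int_0^\infty dp\,\frac{e^{-\xi p}-e^{-p^2}}{p-\xi},\qquad \xi=\sqrt{T_1\eta}.
$$

Its limits are $-2\ln\xi-\gamma_E$ for $\xi\ll1$ and $\sqrt\pi/\xi$ for $\xi\gg1$. The normalized weight in Eq. (6) has the moments $\langle y^m\rangle=m\,2^{-m}(m+1)!\,\zeta(m+1)$ for $m>-2$. In particular, $\langle\ln y\rangle=1-\ln2$ and $\langle y^{-1/2}\rangle=\sqrt{2\pi}\,|\zeta(1/2)|/4$. This gives Eq. (8).

Two more facts are needed for Eq. (15). First, a static external field has $\Delta{\bf a}=0$ and drops out of Eq. (21). The static response, and hence $U$, receives no correction.

Second, the renormalized $N$ is identified from the specific heat [15,19], that is, from the term $-\pi^2NT^2/6$ in the free energy. Passing to the Coulomb gauge multiplies the determinant (24) by $q^2/P^2$, making it proportional to $(\Gamma_q-i\omega)/(Dq^2-i\omega)$. The thermal part of the one-loop free energy is therefore, to logarithmic accuracy,

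$$
T\sum_{\omega_n>0}\int\frac{d^2q}{(2\pi)^2}\ln\frac{Dq^2+\omega_n/x}{Dq^2+\omega_n}-(T=0)
=-\frac{T^2}{24D}\Big(\frac1x-1\Big)\ell . \tag{29}
$$

Here the momentum integral gives $(\omega_n/4\pi D)(x^{-1}-1)\ell$, and the thermal part of $T\sum_{\omega_n>0}\omega_n$ is $-\pi T^2/6$. Thus $\delta N/N=(x^{-1}-1)\ell/2\pi g$, as stated in Eq. (15). For $\Phi=0$ this is the known frequency renormalization [3,15]. For the parameters of Ref. [8] it equals $3g\ell/\pi$, which matches the dimensionless effective amplitude in Eq. (2.5) of that paper at unit coupling.

Finally, we specify the range of validity. Both slow modes must be diffusive, which requires $T\ll1/\tau_{tr}$ and $T\ll\Gamma_{q=1/l}$, where $l$ is the mean free path. We have not computed higher loops. By power counting they are governed by $1/g$ and by $\lambda_q=1/(NU_q\sigma_{xx})$.

For the Coulomb potential $\lambda_q\propto q$, and it is small at the relevant momenta when $T\ll gT_1$. For a screened potential $\lambda=1/gx$, so we need $x\gg1/g$. Outside this range the strong-coupling effects studied in Ref. [8] take over, and our equations are not controlled. In the present counting, Hartree terms with gauge momenta $q\gtrsim1/l$ are local singlet amplitudes and are already included in $N$ and $U_q$. Those with $q\ll1/l$ are of two-loop order.

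According to the estimates of Ref. [7], samples like those of Ref. [5] reach the fully diffusive range only below 10–20 mK. We therefore attempt no fit to the data of Refs. [5,10], although Eq. (14) does reduce the discrepancy in the magnetoresistance.

To summarize, the one-loop interaction correction for diffusive composite fermions is given by the single complex equation (5) at any Hall angle and attached flux. It revises the predicted field dependence of the resistivity, gives a universal logarithmic correction to the Hall constant, and respects particle-hole symmetry. Its most direct test is Eq. (11), which involves only the measured $\sigma_{xx}$ and $\sigma_{xy}$.

---

[1] B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (Elsevier, 1985).

[2] B. L. Altshuler, D. Khmel'nitzkii, A. I. Larkin and P. A. Lee, Phys. Rev. B **22**, 5142 (1980); A. Houghton, J. R. Senna and S. C. Ying, Phys. Rev. B **25**, 2196 (1982); S. M. Girvin, M. Jonson and P. A. Lee, Phys. Rev. B **26**, 1651 (1982).

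[3] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994).

[4] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

[5] L. P. Rokhinson, B. Su and V. J. Goldman, Phys. Rev. B **52**, R11588 (1995).

[6] D. V. Khveshchenko, Phys. Rev. Lett. **77**, 362 (1996).

[7] A. D. Mirlin and P. Wölfle, Phys. Rev. B **55**, 5141 (1997).

[8] T. Ludwig, I. V. Gornyi, A. D. Mirlin and P. Wölfle, Phys. Rev. B **77**, 235414 (2008).

[9] D. V. Khveshchenko, *Magnetoresistance and Hall Constant of Composite Fermions*, arXiv:cond-mat/9605051.

[10] L. P. Rokhinson and V. J. Goldman, Phys. Rev. B **56**, R1672 (1997).

[11] S. A. Kivelson, D.-H. Lee, Y. Krotov and J. Gan, Phys. Rev. B **55**, 15552 (1997).

[12] D. T. Son, Phys. Rev. X **5**, 031027 (2015).

[13] C. Wang, N. R. Cooper, B. I. Halperin and A. Stern, Phys. Rev. X **7**, 031029 (2017); P. Kumar, M. Mulligan and S. Raghu, Phys. Rev. B **98**, 115105 (2018).

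[14] P. Kumar, P. A. Nosov and S. Raghu, arXiv:2006.11862.

[15] M. A. Baranov, A. M. M. Pruisken and B. Škorić, Phys. Rev. B **60**, 16821 (1999).

[16] A. M. M. Pruisken, M. A. Baranov and B. Škorić, Phys. Rev. B **60**, 16807 (1999).

[17] A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999).

[18] D. S. Golubev and A. D. Zaikin, Phys. Rev. Lett. **86**, 4887 (2001).

[19] C. Castellani and C. Di Castro, Phys. Rev. B **34**, 5935 (1986).
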